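\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Assh}{Assh}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\e}{e}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title[The freeness theorem for $c$-Ulrich modules]{A short proof of the freeness theorem for $c$-Ulrich modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Celikbas, Celikbas, Lyle, Takahashi and Yao gave five sets of conditions under which a module is free if its tensor product with a $c$-Ulrich module is Cohen-Macaulay. We observe that their five bounds on $c$ are a single bound, applied to different ways of writing one fraction. This leads to a one-page proof of the whole theorem from two textbook facts about multiplicity. We also remove one hypothesis and show that the bound in terms of rank is optimal in every positive rank.
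\end{abstract}

\maketitle

\section{Introduction}

Over a commutative Noetherian local ring $R$, a finitely generated Cohen-Macaulay module $M$ needs at most $\e_R(M)$ generators, where $\e_R(M)$ is its multiplicity. Modules that reach or approach this bound have been studied since \cite{BHU87,Ul84}, in part because they detect good homological behavior; recent work in this direction includes \cite{CCLTY,DGS,MS}.

Celikbas, Celikbas, Lyle, Takahashi and Yao \cite{CCLTY} call a Cohen-Macaulay module $M$ \emph{$c$-Ulrich} when $\e_R(M)\le c\,\mu_R(M)$, and \emph{Ulrich} when one can take $c=1$. Their main theorem deduces the freeness of a module $N$ from the Cohen-Macaulayness of $M\otimes_RN$, provided that $c$ is close to $1$. Two special cases, \cite[1.1 and 1.2]{CCLTY}, convey its content.

\begin{thm}\label{introrank}
Let $M\neq0$ and $N$ be finitely generated $R$-modules whose tensor product is maximal Cohen-Macaulay. If $N$ has rank $r>0$ and $M$ is $c$-Ulrich with $c<1+\frac1r$, then $N$ is free.
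\end{thm}

\begin{thm}\label{introulrich}
Let $M\neq0$ and $N$ be finitely generated $R$-modules whose tensor product is maximal Cohen-Macaulay, with $M$ Ulrich. If $M$ is faithful, or $N$ has rank, or $\Tor_1^R(M,N)=0$, then $N$ is free.
\end{thm}

The full statement \cite[3.4]{CCLTY} allows multiplicities with respect to any ideal primary to the maximal ideal, and modules of any dimension. It lists five sets of hypotheses, each with a bound on $c$. The original proof runs a numerical argument for each of them in turn, and it draws on a structure theory for pairs of modules with $M\otimes_RN\cong M^{\oplus\mu_R(N)}$ \cite[3.1 and 3.2]{CCLTY}.

We prove the full statement, Theorem \ref{main} below, with one numerical argument and without that theory. The point is that each of the five cases supplies a way of writing the multiplicity of $M\otimes_RN$ divided by that of $M$ as a fraction $a/b$ of positive integers, and that its bound on $c$ then reads $c<1+\frac1a$. Counting generators gives
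\[
a\le \mu_R(N)\,b\le ca<a+1,
\]
so $\mu_R(N)=a/b$. For Theorem \ref{introrank} the fraction is $r/1$, and this is already the conclusion. In general, Nakayama's lemma finishes the proof.

Our argument is a reorganization and shortening of the one in \cite{CCLTY}, and owes its ingredients to that paper. The inequality \eqref{count}, which we reprove in one line, is contained in \cite[3.3]{CCLTY}. The kernel $K$ used below and the use of integrality also come from there, and \cite[3.5]{CCLTY} states a refinement involving a greatest common divisor. Comparing generators with multiplicity in this way goes back to Ulrich's Gorenstein criterion \cite[3.1]{Ul84}. For Ulrich modules, when both factors have rank, the count was also made by Miranda-Neto and Souza \cite[5.1]{MS}.

The shorter proof does not need the hypothesis of \cite[3.4]{CCLTY} that $M/IM$ be free over $R/I$, and it also yields the refinement just mentioned (Remark \ref{refine}). We close with two examples. One shows that a misprint in the original statement has to be corrected, and the other shows that Theorem \ref{introrank} is sharp for every $r$.

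\section{Preliminaries}

We fix a commutative Noetherian local ring $(R,\fm,k)$ and an $\fm$-primary ideal $I$, and we consider only finitely generated modules. Length is denoted by $\ell$ and the minimal number of generators by $\mu_R$. The terminology is that of \cite{CCLTY}.

\begin{defn}
Let $X$ be a nonzero $R$-module of dimension $d$. Its \emph{multiplicity} with respect to $I$ is the positive integer
\[
\e_R(I,X)=\lim_{j\to\infty}\frac{d!\,\ell(X/I^jX)}{j^d},
\]
and $\e_R(X)$ means $\e_R(\fm,X)$. The set of primes $\fp\in\Supp(X)$ with $\dim R/\fp=d$ is denoted by $\Assh(X)$. We call $X$ \emph{unmixed} when $\Ass(X)=\Assh(X)$.
\end{defn}

Cohen-Macaulay modules are unmixed \cite[2.1.2]{BH98}. The next remark contains all the multiplicity theory that we use.

\begin{rmk}\label{mult}
Let $X$ be a nonzero $R$-module.
\begin{enumerate}[\rm(i)]
\item The associativity formula \cite[4.7.8]{BH98} states that
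\[
\e_R(I,X)=\sum_{\fp\in\Assh(X)}\ell_{R_\fp}(X_\fp)\,\e_R(I,R/\fp).
\]
\item If $X$ is Cohen-Macaulay, then $\ell(X/IX)\le\e_R(I,X)$; compare \cite[1.1]{BHU87}. To recall the reason, pass to $R[z]_{\fm[z]}$ and factor out the annihilator of $X$, so that $k$ is infinite and $\dim X=\dim R$. Then $I$ contains an ideal $Q$, generated by a system of parameters, with $\e_R(I,X)=\e_R(Q,X)$ \cite[14.13 and 14.14]{Ma86}. These parameters form an $X$-regular sequence, so $\e_R(Q,X)=\ell(X/QX)\ge\ell(X/IX)$ \cite[1.1.8 and 2.1.2]{BH98}.
\end{enumerate}
\end{rmk}

\begin{defn}
An $R$-module $X$ has \emph{rank} $r$ when $X_\fq\cong R_\fq^{\oplus r}$ for all $\fq\in\Ass(R)$, and is \emph{torsion} when it has rank $0$.
\end{defn}

If $X$ has rank $r$ and $X_\fp$ is free for some prime $\fp$, then $X_\fp\cong R_\fp^{\oplus r}$, as one sees by localizing at a minimal prime contained in $\fp$. We also use the following test for vanishing.

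\begin{rmk}\label{ass}
A submodule $Y$ of $X^{\oplus n}$ is zero as soon as $Y_\fq=0$ for all $\fq\in\Ass(X)$, because $\Ass(Y)\subseteq\Ass(X)$.
\end{rmk}

\section{Main theorems}

The following is \cite[3.4]{CCLTY}, with the assumption on the freeness of $M/IM$ removed. In (v) the original prints $\e(R)$ where its proof uses $\e_R(I,R)$. We state the latter; the former would be false by Example \ref{misprint}.

\begin{thm}\label{main}
Let $M\ne0$ and $N$ be $R$-modules, put $T=M\otimes_RN$, and let $c$ be a real number. Suppose that $T$ is Cohen-Macaulay with $\dim T=\dim M$, that $N/IN$ is free over $R/I$, and that $\e_R(I,M)\le c\,\ell(M/IM)$. Each of the following conditions implies that $N$ is free.
\begin{enumerate}[\rm(i)]
\item $c<1+1/\e_R(I,T)$, the module $N$ has rank, and $\Tor_1^R(M,N)_\fp=0$ for at least one $\fp\in\Assh(M)$.
\item $c<1+1/r$, where $N$ has rank $r$ and $N_\fp$ is free for every $\fp\in\Assh(M)$.
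\item $c<1+1/\e_R(I,T)$, the module $M$ is unmixed, and either
\begin{enumerate}[\rm(a)]
\item $M$ is faithful, or
\item $\Tor_1^R(M,N)=0$, or
\item $\Supp(M)=\Spec(R)$ and $\Tor_1^R(M,N)$ is torsion.
\end{enumerate}
\item $c<1+1/\e_R(I,N)$, the ring $R$ is unmixed, and $M$ has positive rank.
\item $c<1+1/r$, where $\e_R(I,N)=r\,\e_R(I,R)$ with $r\in\mathbb N$, the ring $R$ is unmixed, and $M$ has positive rank.
\end{enumerate}
\end{thm}

\begin{proof}
Put $P=\Assh(M)$. For a module $X$ with $\Supp(X)\subseteq\Supp(M)$, write
\[
e(X)=\sum_{\fp\in P}\ell_{R_\fp}(X_\fp)\,\e_R(I,R/\fp).
\]
This function is additive on short exact sequences. By Remark \ref{mult}(i), it equals $\e_R(I,X)$ if $\dim X=\dim M$, and it is zero otherwise. Put $n=\mu_R(N)$, and choose an exact sequence $0\to\Omega\to R^{\oplus n}\to N\to0$. Tensoring with $M$ gives exact sequences
\begin{equation}\label{seqs}
\Tor_1^R(M,N)\to M\otimes_R\Omega\to K\to0,
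\qquad
0\to K\to M^{\oplus n}\to T\to0,
\end{equation}
where $K$ is the image of $M\otimes_R\Omega$ in $M^{\oplus n}$. We have to show that $\Omega=0$.

\smallskip
\emph{Step 1: counting.} Since $N/IN\cong(R/I)^{\oplus n}$, we have $T/IT\cong(M/IM)^{\oplus n}$. Hence Remark \ref{mult}(ii) gives
\begin{equation}\label{count}
e(T)+e(K)=n\,e(M)\le c\,n\,\ell(M/IM)=c\,\ell(T/IT)\le c\,e(T).
\end{equation}

\emph{Step 2: rounding.} In case (ii), $T_\fp\cong M_\fp^{\oplus r}$ for all $\fp\in P$, so $e(T)=r\,e(M)$. In cases (iv) and (v), $M$ has rank $s>0$, so $\Supp(M)=\Spec(R)$ and $P=\Ass(R)$. Then $M_\fp\cong R_\fp^{\oplus s}$ and $T_\fp\cong N_\fp^{\oplus s}$ for all $\fp\in P$, so $e(M)=s\,e(R)$ and $e(T)=s\,e(N)$. Thus the positive number $e(T)/e(M)$ equals $a/b$, where
\[
(a,b)=
\begin{cases}
(e(T),\,e(M)) & \text{in cases (i) and (iii),}\\
(r,\,1) & \text{in cases (ii) and (v),}\\
(e(N),\,e(R)) & \text{in case (iv).}
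\end{cases}
\]
In every case $a$ and $b$ are positive integers, and the hypothesis on $c$ is $c<1+1/a$. Multiplying \eqref{count} by $b/e(M)$ gives
\[
a\le nb\le ca<a+1.
\]
Therefore $nb=a$, that is, $n\,e(M)=e(T)$. So $e(K)=0$, which means that $K_\fp=0$ for all $\fp\in P$.

\smallskip
\emph{Step 3: localizing.} By the first sequence in \eqref{seqs} and Nakayama's lemma, for any prime $\fp$,
\begin{equation}\label{nak}
M_\fp\neq0\ \text{ and }\ K_\fp=\Tor_1^R(M,N)_\fp=0\quad\Longrightarrow\quad\Omega_\fp=0.
\end{equation}
By Remark \ref{ass}, it is enough to show that $\Omega_\fq=0$ for all $\fq\in\Ass(R)$.

In cases (i) and (ii), \eqref{nak} applies at some $\fp\in P$. Then $N_\fp\cong R_\fp^{\oplus n}$, so the rank of $N$ is $n$. For $\fq\in\Ass(R)$, the surjection $R_\fq^{\oplus n}\to N_\fq\cong R_\fq^{\oplus n}$ is therefore injective.

In case (iii), $P=\Ass(M)$, so $K=0$ by Remark \ref{ass}. This says that the coordinates of every element of $\Omega$ annihilate $M$, which settles (a). Under (b) or (c), \eqref{nak} applies at every $\fq\in\Ass(R)$.

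In cases (iv) and (v), \eqref{nak} applies at every $\fq\in\Ass(R)=P$, since $M_\fq$ is nonzero and free.
\end{proof}

\begin{rmk}\label{refine}
The bounds on $c$ served only to prove $e(K)=0$. Each of them may therefore be replaced by $c<1+1/a$, where $a$ is the numerator of $e(T)/e(M)$ in lowest terms. Each may also be replaced by the bound $c<1+\alpha/e(T)$ of \cite[3.5]{CCLTY}, where $\alpha$ is the larger of
\[
\gcd\big(n\,e(M),\,e(T)\big)\qquad\text{and}\qquad\min_{\fp\in P}\e_R(I,R/\fp).
\]
Indeed, \eqref{count} then gives $e(K)\le(c-1)\,e(T)<\alpha$. On the other hand, if $e(K)=n\,e(M)-e(T)$ is nonzero, then it is at least as large as both displayed numbers.
\end{rmk}

When $c=1$, all the bounds hold automatically. Theorem \ref{main} then gives the second main theorem of \cite{CCLTY}, namely \cite[3.6]{CCLTY}, again without the freeness of $M/IM$.

\begin{thm}\label{second}
Let $M\neq0$ and $N$ be $R$-modules such that $M\otimes_RN$ is Cohen-Macaulay of dimension $\dim M$. Suppose that $N/IN$ is free over $R/I$ and that $\e_R(I,M)=\ell(M/IM)$. If condition {\rm(i)}, {\rm(iii)} or {\rm(iv)} of Theorem \ref{main} holds with its bound on $c$ deleted, then $N$ is free. \qed
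\end{thm}

\begin{proof}[Proof of Theorems \ref{introrank} and \ref{introulrich}]
We may assume $N\ne0$, and we take $I=\fm$. Since $M\otimes_RN$ has dimension $\dim R$, so does $M$. Hence $\Assh(M)$ consists of minimal primes of $R$, at which any module with rank is free. So Theorem \ref{main}(ii) applies when $N$ has rank. The other two cases of Theorem \ref{introulrich} follow from Theorem \ref{main}(iii)(a) and (b), since $M$ is unmixed.
\end{proof}

Our first example shows that $\e_R(I,R)$ cannot be replaced by $\e_R(R)$ in Theorem \ref{main}(v).

\begin{eg}\label{misprint}
Take $R=k[\![x,y]\!]/(xy)$, $I=(x^2,y)$, $M=R$ and $N=R/(y)$. The ring $R$ is unmixed, $M\otimes_RN\cong N$ is Cohen-Macaulay of dimension one, and $M/IM\cong N/IN\cong R/I$. We have $\e_R(I,M)=2+1=3$ and $\ell(M/IM)=2$, so we may take $c=3/2$. Moreover, $\e_R(I,N)=2=r\,\e_R(R)$ with $r=1$, and $c<1+1/r$. Yet $N$ is not free.
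\end{eg}

The second example shows that nothing is lost in Step 2: Theorem \ref{introrank} fails at $c=1+\frac1r$ for every $r\ge1$. For $r=2$, compare \cite[4.9]{CCLTY}, which uses the same ring.

\begin{eg}\label{sharp}
Let $V=k[\![t]\!]$ and $L=k(\!(t)\!)$. Take $R=k+t^{r+1}V$, a one-dimensional local domain with maximal ideal $\fm=t^{r+1}V$ and fraction field $L$. Let $M\subseteq V$ be the $R$-module of series in which the coefficient of $t^r$ is zero. For $j\ge1$ we have $\fm^jM=t^{j(r+1)}V$, so $\ell(M/\fm^jM)=j(r+1)-1$. Hence $\mu_R(M)=r$ and $\e_R(M)=r+1$. Being torsion-free, $M$ is Cohen-Macaulay, and so it is $(1+\frac1r)$-Ulrich.

Put $v=(1,t,\dots,t^r)$ and $N=R^{\oplus(r+1)}/\fm v$. Then $N$ has rank $r$ and needs $r+1$ generators, so it is not free. Since $\fm M=\fm$, we have $M\otimes_RN\cong M^{\oplus(r+1)}/\fm v$. Suppose $f\in L$ and $fv\in M^{\oplus(r+1)}$. Then $f\in V$, and the coefficient of $t^r$ vanishes in each of $f,tf,\dots,t^rf$, so $f\in\fm$. Thus $M\otimes_RN$ embeds in the $L$-vector space $L^{\oplus(r+1)}/Lv$. It is therefore torsion-free, and hence maximal Cohen-Macaulay.
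\end{eg}

\begin{thebibliography}{9}

\bibitem{BHU87}
J.~P. Brennan, J.~Herzog, and B.~Ulrich.
\newblock Maximally generated Cohen-Macaulay modules.
\newblock {\em Math. Scand.}, 61(2):181--203, 1987.

\bibitem{BH98}
W.~Bruns and J.~Herzog.
\newblock {\em Cohen-Macaulay rings}, revised edition.
\newblock Cambridge Studies in Advanced Mathematics 39, Cambridge University Press, 1998.

\bibitem{CCLTY}
E.~Celikbas, O.~Celikbas, J.~Lyle, R.~Takahashi, and Y.~Yao.
\newblock On a generalization of Ulrich modules and its applications.
\newblock arXiv:2308.06606, 2023.

\bibitem{DGS}
S.~Dey, D.~Ghosh, and A.~Saha.
\newblock Test properties of some Cohen-Macaulay modules and criteria for local rings via finite vanishing of Ext or Tor.
\newblock arXiv:2412.01636, 2024.

\bibitem{Ma86}
H.~Matsumura.
\newblock {\em Commutative ring theory}.
\newblock Cambridge Studies in Advanced Mathematics 8, Cambridge University Press, 1986.

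\bibitem{MS}
C.~B. Miranda-Neto and T.~S. Souza.
\newblock Tensor products and solutions to two homological conjectures for Ulrich modules.
\newblock arXiv:2308.07856, 2023.

\bibitem{Ul84}
B.~Ulrich.
\newblock Gorenstein rings and modules with high numbers of generators.
\newblock {\em Math. Z.}, 188(1):23--32, 1984.

\end{thebibliography}

\end{document}
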